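\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\w}{\omega}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\Se}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\PP}{\mathcal P}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\uop}{\bigcup_{\mathrm{fin}}(\mathcal O,\mathcal O)}
\newcommand{\uom}{\bigcup_{\mathrm{fin}}(\mathcal O,\Omega)}
\newcommand{\heading}[1]{\bigskip\centerline{\large\textbf{#1}}\nopagebreak\medskip}

\title{A semifilter approach to selection principles\\ under near coherence of filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

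\begin{abstract}
We prove that the Near Coherence of Filters principle (NCF) is consistent with the existence of a semifilter which has the Menger property $\uop$ but not the Scheepers property $\uom$. Hence NCF cannot replace $(\mathfrak u<\mathfrak g)$ in Zdomskyy's theorem that these two properties coincide. This answers a question of Aurichi, Maesano, and Zdomskyy.
\end{abstract}

\heading{Introduction}

A topological space $X$ has the \emph{Menger property} $\uop$ if for every sequence $(u_n)_{n\in\w}$ of its open covers one can pick finite $v_n\subset u_n$ so that each point of $X$ lies in one of the sets $\cup v_n$. If this can be done so that each finite subset of $X$ lies in one of these sets, then $X$ has the \emph{Scheepers property} $\uom$, see \cite{Sc}. Whether the two properties differ depends on set theory.
{\renewcommand{\thefootnote}{}\footnotetext{\emph{Keywords and phrases.} Selection principle, semifilter, near coherence of filters, proper forcing.

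\emph{2020 MSC.} 03E35, 03E17, 54D20.}}

We write $A\subset^* B$ if $A\setminus B$ is finite. A \emph{semifilter} is a nonempty family $\Se$ of infinite subsets of $\w$ such that $A\in\Se$ and $A\subset^*B$ imply $B\in\Se$. It carries the topology inherited from the Cantor space $\PP(\w)$. All ultrafilters are free ultrafilters on $\w$. A \emph{monotone surjection} is a nondecreasing map $\phi$ of $\w$ onto $\w$, and $\phi(\Se)$ stands for the semifilter $\{\phi(A):A\in\Se\}$. Two ultrafilters are \emph{nearly coherent} if they have the same image under some monotone surjection. This is an equivalence relation, and NCF is the assertion that it has only one class \cite{Bl}.

The semifilter approach of Zdomskyy \cite{Zd1,Zd2} replaces a cover $\{U_n:n\in\w\}$ of $X$ by the semifilter generated by the sets $\{n:x\in U_n\}$, $x\in X$. For large covers of a Menger space this semifilter is again Menger. Under $(\mathfrak u<\mathfrak g)$, a theorem of Laflamme \cite{La} then yields a monotone surjection which maps it into a filter. Thus $(\mathfrak u<\mathfrak g)$ implies that Menger spaces are Scheepers \cite{Zd1}, and even that they have the stronger property $\bigcup_{\mathrm{fin}}(\mathcal O,\mathrm T^\star)$ \cite[Theorem~1]{Zd2}. In the opposite direction, Szewczak, Tsaban, and Zdomskyy \cite[Theorem~2.1]{STZ} obtained a Menger set of reals which is not Scheepers from $(\mathfrak d\leq\mathfrak r)$. The principle NCF lies in the gap between these results:
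\[
(\mathfrak u<\mathfrak g)\ \Rightarrow\ \text{Filter Dichotomy}\ \Rightarrow\ \text{NCF}\ \Rightarrow\ (\mathfrak r<\mathfrak d).
\]
See \cite{BlH} for these implications and for the cardinals involved. Mildenberger and Shelah \cite{MS} proved that the second implication cannot be reversed.

Aurichi, Maesano, and Zdomskyy \cite{AMZ} showed that NCF suffices to identify the counterparts of the two properties for dense sets. They asked whether the Menger and Scheepers properties themselves are equivalent under NCF \cite[Question~1.2]{AMZ}. Our main result gives a negative answer.

\begin{theorem}\label{main}
If ZFC is consistent, then so is ZFC together with the following two statements.
\begin{itemize}
\item[$(1)$] There is a $P$-point generated by $\aleph_1$ sets which is nearly coherent with every ultrafilter. In particular, NCF holds.
\item[$(2)$] There is a semifilter $\Se$ which has the property $\uop$ and fails to have $\uom$. Moreover, $\phi(\Se)$ contains two disjoint sets for every monotone surjection $\phi$.
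\end{itemize}
\end{theorem}

\begin{corollary}\label{ind}
The coincidence of $\uop$ and $\uom$ is independent of ZFC+NCF, both for sets of reals and for arbitrary spaces.
\end{corollary}

As in \cite{Zd1,Zd2}, the proof deals with Menger semifilters and monotone surjections. We force monotone surjections which collapse every ultrafilter onto the image of a fixed $P$-point, and at the same time we build a Menger semifilter which no such map can send into a filter. The obstruction to collapsing is a game-like property, called ampleness below. To carry it through limit stages we use an iteration whose conditions at countable cofinalities contain promises.

Several ingredients are borrowed. The reduction of the Menger property of an upward closed family to covers by cones is from \cite{CRZ}. Ampleness comes from playing a filter game of the kind studied in \cite{LL} on infinitely many boards. Preserving a $P$-point by approximating names, and deriving NCF from reflection and the gaps of a generic set, are ideas of Blass and Shelah \cite{BS1,BS2}. We present the iteration by Boolean algebras and threads as in \cite{VAS}. For proper forcing see \cite{Sh}.

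\heading{Semifilters}

Let $R$ be a family of finite subsets of $\w$. A set $Y\subset\w$ \emph{catches} $R$ if $s\subset Y$ for some $s\in R$. We call $R$ \emph{unavoidable} for a semifilter $\Se$ if every element of $\Se$ catches $R$.

\begin{proposition}\label{menger}
Suppose that for every sequence $(R_n)_{n\in\w}$ of families unavoidable for a semifilter $\Se$ there are finite $F_n\subset R_n$ such that $\bigcup_nF_n$ is unavoidable for $\Se$. Then $\Se$ has the property $\uop$.
\end{proposition}
\begin{proof}
Let $u_n$, $n\in\w$, be covers of $\Se$ by open subsets of $\PP(\w)$. Let $R_n$ consist of those finite $s$ for which the cone $\{Z:s\subset Z\}$ is covered by finitely many elements of $u_n$. If $Y\in\Se$, then the compact set $\{Z:Y\subset Z\}\subset\Se$ is covered by finitely many elements of $u_n$. By compactness they also cover $\{Z:Y\cap m\subset Z\}$ for some $m$. So $R_n$ is unavoidable. Take $F_n$ as in the hypothesis, and let $v_n\subset u_n$ be a finite family covering the cones of all $s\in F_n$. The sets $\cup v_n$ cover $\Se$.
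\end{proof}

Let $\Se$ be a semifilter in a transitive model $M$ of ZFC. In a generic extension of $M$, we denote by $\widehat\Se$ the family of all $Y\subset\w$ which catch every $R\in M$ unavoidable for $\Se$. The family of singletons is unavoidable, and if $R$ is unavoidable, then so is $\{s\in R:s\cap m=\emptyset\}$ for each $m$. Therefore $\widehat\Se$ is a semifilter containing $\Se$.

\begin{observation}\label{down}
Let $E\in M$ be a family of finite sets. If $[Y]^{<\w}\subset E$ for some $Y\in\widehat\Se$, then $[Y]^{<\w}\subset E$ for some $Y\in\Se$.
\end{observation}

Indeed, otherwise $[\w]^{<\w}\setminus E$ would be unavoidable for $\Se$.

For the rest of the paper we fix a partition $\{L_e:e\in\w\}$ of $\w$ into infinite sets.

\begin{definition}
A \emph{strategy} in a semifilter $\Se$ is a map $\sigma$ from the finite sequences of finite subsets of $\w$ to $\Se$. A sequence $(s_n)_{n\in\w}$ of finite sets \emph{defeats} $\sigma$ in $\Se$ if $s_n\subset\sigma(s_0,\dots,s_{n-1})$ for all $n$, and $\bigcup_{n\in L_e}s_n\in\Se$ for all $e$. The semifilter $\Se$ is \emph{ample} if every strategy in $\Se$ is defeated in $\Se$.
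\end{definition}

For example, $[\w]^{\aleph_0}$ is ample.

\begin{proposition}\label{notsch}
An ample semifilter $\Se$ does not have the property $\uom$, and $\phi(\Se)$ contains two disjoint sets for every monotone surjection $\phi$.
\end{proposition}
\begin{proof}
Let $h\in\w^\w$ be increasing with $h(n)>n$ for all $n$. Put
\[
\sigma(s_0,\dots,s_{n-1})=\w\setminus h\bigl(\max(\{0\}\cup s_0\cup\dots\cup s_{n-1})\bigr).
\]
Take a sequence defeating $\sigma$ and let $Y_e=\bigcup_{n\in L_e}s_n\in\Se$. If $a\in Y_0$ and $b\in Y_1$, then $\max\{a,b\}\geq h(\min\{a,b\})$. Hence no interval $[n,h(n))$ meets both $Y_0$ and $Y_1$.

Let $u_n$ be the increasing open cover of $\Se$ by the sets $O_{n,m}=\{Y:Y\cap[n,m)\neq\emptyset\}$, $m>n$. Given finite $v_n\subset u_n$, choose $h$ with $\cup v_n\subset O_{n,h(n)}$ for all $n$. Then no $\cup v_n$ contains both $Y_0$ and $Y_1$. Given $\phi$, choose $h$ with $h(n)>\max\phi^{-1}(\phi(n))$ for all $n$. Then $\phi(Y_0)\cap\phi(Y_1)=\emptyset$.
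\end{proof}

We shall need to collect an element of $\Se$ piece by piece while staying away from an element of a given ultrafilter. By a \emph{position} we mean a finite sequence $w=(m_0,s_0,\dots,m_{i-1},s_{i-1})$ of numbers $m_j$ and finite sets $s_j\subset\w$.

\begin{definition}
A \emph{schedule} in $\Se$ assigns to each position $w$ a number $l(w)$ and sets $Y(w,m)\in\Se$, $m\in\w$. A \emph{run} of it is a sequence $(m_0,s_0,m_1,s_1,\dots)$, with initial positions $w_0=\emptyset,w_1,\dots$, such that
\[
l(w_i)\leq m_i<m_{i+1}\ \text{ and }\ s_i\subset Y(w_i,m_i)\ \text{ for all }i,\qquad \textstyle\bigcup_is_i\in\Se.
\]
The run \emph{starts} at $m_0$. It \emph{avoids} $B\subset\w$ if $B\cap[m_i,l(w_{i+1}))=\emptyset$ for all $i$. A set $B$ is \emph{thin} for the schedule if there are runs which avoid $B$ and start arbitrarily late.
\end{definition}

Note that if $B$ is thin and $B'\subset^*B$, then $B'$ is thin.

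\begin{proposition}\label{thin}
Let $\Se$ be ample and let $\W$ be an ultrafilter. For any countably many schedules in $\Se$ there is $B\in\W$ which is thin for all of them.
\end{proposition}
\begin{proof}
Attach to each $e\in\w$ a triple consisting of one of the schedules, a number $k_e$, and a colour $0$ or $1$, so that every such triple occurs. Write $l_e,Y_e$ for the data of the schedule attached to $e$. We define a strategy $\sigma$ together with auxiliary numbers $m_n$.

Suppose that $m_j,s_j$ are given for $j<n$, and that $n\in L_e$. Let $w$ be the position formed by the pairs $(m_j,s_j)$ with $j\in L_e\cap n$. Choose $m_n$ greater than $k_e$, $l_e(w)$, all earlier $m_j$, and all elements of the intervals $I_j$, $j<n$. Put $\sigma(s_0,\dots,s_{n-1})=Y_e(w,m_n)$. Once $s_n$ is given, put $I_n=[m_n,l_e(w^\frown(m_n,s_n)))$.

A sequence defeating $\sigma$ yields, for each $e$, a run of the attached schedule which starts after $k_e$. The intervals $I_n$ are pairwise disjoint. Hence for one of the two colours the union of all $I_n$ with $n\in L_e$ and $e$ of that colour is not in $\W$. Its complement is the required set $B$.
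\end{proof}

The next statement is the step which will make our semifilter Menger.

\begin{proposition}\label{prune}
Let $\Se$ be a semifilter in $M$. Suppose that a generic extension $M'$ of $M$ satisfies CH, contains a function in $\w^\w$ not eventually dominated by any function from $M$, and satisfies that $\widehat\Se$ is ample. Then in $M'$ there is an ample semifilter $\Se'$ with the following properties.
\begin{itemize}
\item[$(1)$] $\Se\subset\Se'\subset\widehat\Se$.
\item[$(2)$] For every sequence $(R_n)_{n\in\w}\in M$ of families unavoidable for $\Se$ there are finite $F_n\subset R_n$ such that $\bigcup_nF_n$ is unavoidable for $\Se'$.
\end{itemize}
\end{proposition}
\begin{proof}
We work in $M'$. For a set $\R$ of families of finite sets, let $\Se(\R)$ consist of all $Y\in\widehat\Se$ such that $Y\setminus m$ catches $R$ for all $m\in\w$ and $R\in\R$. If nonempty, this is a semifilter.

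We first check that it is ample when $\R\subset\{R^j:j\in\w\}$ is countable. Let $\sigma$ be a strategy in $\Se(\R)$. Given finite sets $s_0,s_1,\dots$, define $s_0',s_1',\dots$ recursively as follows. With $Y=\sigma(s_0',\dots,s_{n-1}')$, let $s_n'$ be the union of $s_n\cap Y$ and a finite subset of $Y\setminus n$ which catches each $R^j\in\R$ with $j\leq n$. Put $\sigma'(s_0,\dots,s_{n-1})=Y$. If $(s_n)$ defeats $\sigma'$ in $\widehat\Se$, then $(s_n')$ defeats $\sigma$ in $\Se(\R)$.

Using CH, list the sequences from (2) as $(R^\xi_n)_{n\in\w}$, and the strategies in $\widehat\Se$ as $\sigma_\xi$, where $\xi<\w_1$. We build increasing chains of countable sets $\R_\xi$ and $\mathcal Y_\xi$ such that $\Se\cup\mathcal Y_\xi\subset\Se(\R_\xi)$. We start with empty sets and take unions at limits.

At step $\xi$, for $Y\in\widehat\Se$ let $f_Y(n)$ be the least $m$ such that $Y\cap[n,m)$ catches $R_n^\xi$. If $Y\in\Se$, then $f_Y\in M$. Since $\mathcal Y_\xi$ is countable, there is $k\in\w^\w$ such that for each $Y\in\Se\cup\mathcal Y_\xi$ we have $f_Y(n)\leq k(n)$ for infinitely many $n$. Put $F_n=\{s\in R^\xi_n:s\subset[n,k(n))\}$ and $\R_{\xi+1}=\R_\xi\cup\{\bigcup_nF_n\}$. Then $\Se\cup\mathcal Y_\xi\subset\Se(\R_{\xi+1})$. If $\sigma_\xi$ is a strategy in $\Se(\R_{\xi+1})$, choose $(s_n)$ defeating it there, and obtain $\mathcal Y_{\xi+1}$ by adding to $\mathcal Y_\xi$ all the sets $\bigcup_{n\in L_e}s_n$. Otherwise let $\mathcal Y_{\xi+1}=\mathcal Y_\xi$.

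The semifilter $\Se'=\Se(\bigcup_\xi\R_\xi)$ contains $\Se$ and every $\mathcal Y_\xi$, so it is as required.
\end{proof}

\heading{Iterations}

From now on $M$ satisfies CH and $\U\in M$ is a $P$-point. We construct in $M$ complete Boolean algebras $\B_\alpha$, $\alpha\leq\w_2$, each a complete subalgebra of the later ones, and $\B_\alpha$-names for semifilters $\Se_\alpha$. The generic filter on $\B_\alpha$ is denoted by $G_\alpha$. We put $M_\alpha=M[G_\alpha]$ and $\B_{<\delta}=\bigcup_{\alpha<\delta}\B_\alpha$. The semifilter $\widehat{\Se_\alpha}$ is always defined from the unavoidable families in $M_\alpha$.

Let $\pi_\alpha(a)$ be the least element of $\B_\alpha$ above $a$. For a dense $P\subset\B_\beta$ and $\alpha<\beta$ we put $P/G_\alpha=\{p\in P:\pi_\alpha(p)\in G_\alpha\}$. Recall that dense subsets of $P$ from $M$ remain dense in $P/G_\alpha$, and that $\B_\beta$ is the two-step iteration of $\B_\alpha$ and the quotient algebra $\B_\beta/G_\alpha$.

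The letter $N$ denotes a countable elementary submodel of $H(\chi)$, for a fixed large regular $\chi$, which contains $\U$ and the part of the construction under consideration. For $\alpha\in N$, let $\gamma_\alpha\in\B_\alpha$ be the Boolean value of the statement that $G_\alpha$ is $N$-generic. We shall maintain the following for every $\beta\leq\w_2$.
\begin{itemize}
\item[(a)] For all $N$, $\alpha\in N\cap\beta$, and $a\in N\cap\B_\beta$ we have $\pi_\alpha(a\wedge\gamma_\beta)=\pi_\alpha(a)\wedge\gamma_\alpha$.
\item[(b)] $\U$ generates a $P$-point in $M_\beta$.
\item[(c)] $\Se_\beta$ is ample in $M_\beta$, and $\Se_\alpha\subset\Se_\beta\subset\widehat{\Se_\alpha}$ for all $\alpha<\beta$.
\item[(d)] If $\beta<\w_2$, then $\B_\beta$ has a dense subset of size at most $\aleph_1$, and $M_\beta$ satisfies CH.
\end{itemize}
For $\alpha=0$, item (a) says that $\B_\beta$ is proper. By (c), a family in $M_\alpha$ which is unavoidable for $\Se_\alpha$ is also unavoidable for each later $\Se_\beta$.

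We start with the trivial algebra $\B_0$ and $\Se_0=[\w]^{\aleph_0}$. At successors, $\B_{\alpha+1}$ is the completion of $\B_\alpha*\dot\C$, where $\C=2^{<\w_1}$ is ordered by extension, and $\Se_{\alpha+1}=\Se_\alpha$. If $\delta$ has uncountable cofinality, then $\B_\delta$ is the completion of $\B_{<\delta}$ and $\Se_\delta=\bigcup_{\alpha<\delta}\Se_\alpha$.

Now let $\delta$ be a limit ordinal of countable cofinality, and assume (a)--(d) below $\delta$. A \emph{thread} is a sequence $q=(q_\alpha)_{\alpha<\delta}$ of nonzero elements $q_\alpha\in\B_\alpha$ such that $\pi_\alpha(q_\beta)=q_\alpha$ for $\alpha<\beta$. It is determined by its values on a cofinal set, and threads are ordered coordinatewise. An element $a\in\B_{<\delta}$ is \emph{possible} for $q$ over $G_\alpha$ if $\pi_\alpha(q_\beta\wedge a)\in G_\alpha$ for some, equivalently all, $\beta\geq\alpha$ with $a\in\B_\beta$. A \emph{simple name} $\nu$ is a sequence $(\|b\in\nu\|)_{b\in\w}$ of elements of $\B_{<\delta}$, viewed as a name for a subset of $\w$. For finite $s,t$, the statements $s\subset\nu$ and $\nu\cap m=t$ then have Boolean values in $\B_{<\delta}$.

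Call $\delta$ \emph{special} if $\delta=\alpha+\w$, where $\alpha$ is zero or a limit ordinal. In this case let $\eta$ be the simple name for the set of those $n$ for which the generic function added by $\C$ at step $\alpha+n$ has value $1$ at $0$, and put $\N_0=\{\eta\}$. If $\delta$ is not special, let $\eta$ be the simple name for $\emptyset$, and put $\N_0=\emptyset$.

\begin{definition}
The poset $P=P_\delta$ consists of the pairs $(q,\N)$, where $q$ is a thread and $\N\supset\N_0$ is a countable set of simple names, called \emph{promises}, such that the following holds whenever $\alpha<\delta$ and $q_\alpha\in G_\alpha$.
\begin{itemize}
\item[$(i)$] For each $\nu\in\N$ there is $Y\in\Se_\alpha$ such that $s\subset\nu$ is possible for $q$ over $G_\alpha$ for every finite $s\subset Y$.
\item[$(ii)$] There is a finite $t\subset\w$ such that $\eta\cap m=t$ is possible for $q$ over $G_\alpha$ for every $m$ with $t\subset m$.
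\end{itemize}
We let $(q',\N')\leq(q,\N)$ if $q'\leq q$ and $\N'\supset\N$.
\end{definition}

It suffices to verify each instance of $(i)$ and $(ii)$ for cofinally many $\alpha$. Indeed, if $\alpha<\beta$, then $G_\alpha\ni q_\alpha$ extends to some $G_\beta\ni q_\beta$, and whatever is possible over $G_\beta$ is possible over $G_\alpha$. This settles $(ii)$, and for $(i)$ we use (c) and Observation~\ref{down}.

Consequently, each nonzero $a\in\B_{<\delta}$ may be identified with the condition formed by its eventually constant thread and $\N_0$. In the special case $(i)$ and $(ii)$ hold for this pair because all sufficiently late bits of $\eta$ are unrestricted. Also, if $p=(q,\N)\in P$, $a\in\B_\alpha$, and $a\wedge q_\alpha\neq0$, then the thread with values $q_\beta\wedge a$ for $\beta\geq\alpha$, together with $\N$, is a condition. It is the greatest lower bound of $p$ and $a$. So each $\B_\alpha$, $\alpha<\delta$, is a complete subalgebra of the completion of $P$, and $\pi_\alpha(p)=q_\alpha$. We define $\B_\delta$ to be this completion.

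In $M_\delta$ consider the semifilter $\T=\bigcap_{\alpha<\delta}\widehat{\Se_\alpha}$. By (c) it contains every $\Se_\alpha$, $\alpha<\delta$. If $\delta$ is not special, we put $\Se_\delta=\T$. If $\delta=\alpha+\w$ is special, then $\T=\widehat{\Se_\alpha}$ by (c) and because $\C$ adds no reals. In this case $\Se_\delta$ is obtained from Proposition~\ref{prune} applied to $\Se_\alpha$ and $M_\alpha\subset M_\delta$. Its hypotheses will be verified in Proposition~\ref{induction}.

\begin{observation}\label{promise}
Every condition forces its promises to belong to $\T$. Conversely, suppose that $p\in P/G_\alpha$ forces $\dot X\in\T$. Then there is $Y\in\Se_\alpha$ such that for every finite $s\subset Y$ some extension of $p$ in $P/G_\alpha$ forces $s\subset\dot X$.
\end{observation}
\begin{proof}
Let $\nu$ be a promise of a condition in $P/G_\alpha$, and let $R\in M_\alpha$ be unavoidable for $\Se_\alpha$. By $(i)$, meeting the condition with $\|s\subset\nu\|$ for a suitable $s\in R$ gives an extension in $P/G_\alpha$. The first assertion follows by density. For the second, apply Observation~\ref{down} to the family of all finite sets forced into $\dot X$ by some extension of $p$ in $P/G_\alpha$.
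\end{proof}

Let $\dot Z$ be a $P$-name for a subset of $\w$, let $C\in\U$, and let $t\subset\w$ be finite. A condition $p$ is \emph{ready} for $\dot Z$ at $\alpha$ with $(C,t)$ if
\[
\pi_\alpha\bigl(p\wedge\|C\cap m\subset\dot Z\text{ and }\eta\cap m=t\|\bigr)=\pi_\alpha(p)\quad\text{whenever }t\subset m.
\]
Applying projections, we see that $p$ is then ready with $(C,t)$ at every smaller ordinal. We call $\dot Z$ \emph{large} below $p$ if for every $\alpha<\delta$ the conditions which are ready for $\dot Z$ at $\alpha$, with some pair, are dense below $p$.

\begin{proposition}\label{large}
For all $p$ and $\dot Z$ there is $p'\leq p$ below which $\dot Z$ or $\w\setminus\dot Z$ is large. The name for $\w$ is large below every condition.
\end{proposition}
\begin{proof}
We show that for each $\alpha<\delta$, every $p$ has an extension which is ready at $\alpha$ for $\dot Z$ or for $\w\setminus\dot Z$. Take $G_\alpha\ni\pi_\alpha(p)$ and $t$ as in $(ii)$. Whenever $t\subset m$, some extension of $p$ in $P/G_\alpha$ forces $\eta\cap m=t$ and decides $\dot Z\cap m$. By compactness there is $Z\in M_\alpha$ such that the decided values can all be taken to be $Z\cap m$. By (b), $Z$ or $\w\setminus Z$ contains some $C\in\U$. If $a\in G_\alpha$ forces the existence of such a $Z$ for these $C$ and $t$, then $p\wedge a$ is as claimed. For the name for $\w$ only the first alternative can occur.

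If $\dot Z$ is not large below $p$, then there are $p'\leq p$ and $\alpha$ such that no extension of $p'$ is ready for $\dot Z$ at $\alpha$. Then none is ready for $\dot Z$ at any larger ordinal. By the previous paragraph, $\w\setminus\dot Z$ is large below $p'$.
\end{proof}

All properties of $P$ will be derived from one fusion argument. Given a sequence $\alpha_0<\alpha_1<\cdots$, we abbreviate the index $\alpha_n$ to $n$, writing $\B_n$, $\pi_n$, $\gamma_n$, $G_n$, $M_n$, $\Se_n$, and $q_n$.

\begin{proposition}\label{fusion}
Let $(\alpha_n)_{n\in\w}$ be increasing and cofinal in $\delta$, and let $h\in\w^\w$ be strictly increasing. Suppose that $\dot Z$ is large below $p\in P$, that $p$ is ready for $\dot Z$ at $\alpha_0$ with $(C,t)$, and that $p$ forces $\dot\sigma$ to be a strategy in $\T$. Let $N$ contain all these objects, and let $q_0\leq\pi_0(p)\wedge\gamma_0$ be a nonzero element of $\B_0$. Let $B$ be a $\B_0$-name such that, for each $n$, the element $q_0\wedge\gamma_n$ forces $B$ to be thin for every schedule in $\Se_n$ which belongs to $N[G_n]$.

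Then there is $p^*\leq p$ with $\pi_0(p^*)=q_0$ which forces the following.
\begin{itemize}
\item[$(1)$] $G_\delta$ is $N$-generic.
\item[$(2)$] $\dot\sigma$ is defeated in $\T$.
\item[$(3)$] $\eta\cap[b,h(b)]\subset t$ for all $b\in B$.
\item[$(4)$] $B\subset\dot Z$, provided that $B$ is a set from $M$, $B\subset C$, and $B\subset^*A$ for all $A\in\U\cap N$.
\end{itemize}
\end{proposition}
\begin{proof}
List the open dense subsets of $P$ in $N$ as $(D_n)_{n\in\w}$, and the simple names in $N$ as $(\rho_e)_{e\in\w}$. We construct $q_n\in\B_n$ with $q_n\leq\gamma_n$ and $\pi_n(q_{n+1})=q_n$. We also construct $\B_n$-names so that, whenever $q_n\in G_n$, they give
\begin{itemize}
\item conditions $p=p_0\geq\dots\geq p_n$ in $N\cap(P/G_n)$;
\item a pair $(C_n,t_n)\in N$ with which $p_n$ is ready for $\dot Z$ at $\alpha_n$, where $(C_0,t_0)=(C,t)$;
\item finite sets $s^0,\dots,s^{n-1}\subset\w$.
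\end{itemize}
Fix $G_n\ni q_n$ and work in $M_n$. Recall that $N[G_n]\cap M=N$.
\smallskip

\emph{The schedule.} If $n=2j$, let $\dot X$ be the name $\dot\sigma(s^0,s^2,\dots,s^{2j-2})$. If $n=2j+1$ and $j\in L_e$, let $\dot X$ be $\rho_e$ if $\rho_e$ is a promise of $p_n$, and the name for $\w$ otherwise. In all cases $\dot X\in N$ and $p_n$ forces $\dot X\in\T$.

We attach triples $(p_w,C_w,t_w)$ to certain positions $w$, so that $p_w\in P/G_n$ is ready at $\alpha_n$ with $(C_w,t_w)$. The empty position receives $(p_n,C_n,t_n)$. Suppose that $w$ has a triple and $t_w\subset m$. By readiness, choose $p_{w,m}\leq p_w$ in $P/G_n$ which forces
\[
C_w\cap h(m)\subset\dot Z\quad\text{and}\quad\eta\cap h(m)=t_w.
\]
Let $Y(w,m)\in\Se_n$ be given by Observation~\ref{promise} for $p_{w,m}$ and $\dot X$, and chosen disjoint from $n$. For finite $s\subset Y(w,m)$ and $w'=w^\frown(m,s)$, choose $p_{w'}\leq p_{w,m}$ in $D_n\cap(P/G_n)$ which forces $s\subset\dot X$ and is ready at $\alpha_{n+1}$ with some pair $(C_{w'},t_{w'})$. This is possible because $\dot Z$ is large below $p$.

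By (b), there is $C^\circ\in\U$ with $C^\circ\subset^*C_w$ for all $w$ which have triples. For such $w$ choose $l(w)$ so that $t_w\subset l(w)$ and $C^\circ\setminus l(w)\subset C_w$. Defining $l$ and $Y$ arbitrarily in the remaining cases, we obtain a schedule. Every position on any of its runs has a triple. By elementarity we may make all these choices in $N[G_n]$. Then $C^\circ$ and all the triples belong to $N$.

Choose countably many runs which avoid $B$ and start at arbitrarily large numbers $m_0\geq n$. Under the proviso of (4), we also require $B\setminus m_0\subset C^\circ$. Call the nonempty positions on these runs \emph{options}. For an option $w$, let $s^w$ be the union of the finite sets occurring in $w$.

Let $w$ and $w'=w^\frown(m,s)$ be consecutive positions on a chosen run. Since $p_{w'}$ forces $\eta\cap h(m)=t_w$ and is ready with $t_{w'}$, we have $t_{w'}\setminus t_w\subset[h(m),l(w'))$. Each $b\in B$ satisfies $b<m$ or $b\geq l(w')$. Hence $t_{w'}\cap[b,h(b)]\subset t_w$. Under the proviso of (4) we also have $B\setminus m\subset C^\circ\setminus l(w')\subset C_{w'}$. Moreover, if $p_w$ forces $B\setminus C_w\subset\dot Z$, then $p_{w'}$ forces $B\cap m\subset\dot Z$, and hence $B\setminus C_{w'}\subset\dot Z$. By induction along runs, every option $w$ with first entry $m_0$ satisfies:
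\begin{itemize}
\item[(A)] $s^w\cap n=\emptyset$, $p_w\in D_n$, and $p_w$ forces $s^w\subset\dot X$;
\item[(B)] $p_w$ forces $\eta\cap m_0=t_n$, and $t_w\cap[b,h(b)]\subset t_n$ for all $b\in B$;
\item[(C)] under the proviso of (4), if $p_n$ forces $B\setminus C_n\subset\dot Z$, then $p_w$ forces $(B\cap n)\cup(B\setminus C_w)\subset\dot Z$.
\end{itemize}

\emph{Selecting an option.} The algebra $\B_{n+1}/G_n$ is atomless, because it has the completion of $\C$ as a complete subalgebra. By (b) it adds no Cohen real. So no countable set is dense below any of its nonzero elements. It follows that any countably many nonzero elements $x_0,x_1,\dots$ of this algebra have pairwise disjoint nonzero elements below them. To see this, pick a nonzero $y_0\leq x_0$ which is above no $x_i$, replace each $x_i$, $i>0$, by $x_i-y_0$, and continue.

By (a), for each option $w$ the element $\pi_{n+1}(p_w)\wedge\gamma_{n+1}$ is nonzero in $\B_{n+1}/G_n$. Choose pairwise disjoint nonzero elements $y_w$ below these elements. Back in $M$, let $q_{n+1}\leq q_n$ be the element of $\B_{n+1}$ which $q_n$ forces to represent $\bigvee_wy_w$. Then $\pi_n(q_{n+1})=q_n$ and $q_{n+1}\leq\gamma_{n+1}$. A generic filter $G_{n+1}\ni q_{n+1}$ selects exactly one option $w$, namely the one for which it contains $y_w$. We put
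\[
(p_{n+1},C_{n+1},t_{n+1})=(p_w,C_w,t_w),\qquad s^n=s^w.
\]
Let $s^n$ be empty if $q_{n+1}\notin G_{n+1}$. This completes the recursion.
\smallskip

\emph{The condition.} Let $q$ be the thread determined by the $q_n$. The selection of any given option at stage $n$ is possible for $q$ over $G_n$. For $k\geq n$, the element $q_k$ forces $p_k\leq p_n$ and $\pi_k(p_k)\in G_k$. Therefore
\[
q_k\Vdash\text{``if $a\in\B_k$ and $p_n\leq a$, then $a\in G_k$''}\qquad(k\geq n).\tag{$*$}
\]
Since $s^n\cap n=\emptyset$, the formulas
\[
\nu_e=\bigcup_{j\in L_e}s^{2j},\qquad\nu'_e=\bigcup_{j\in L_e}s^{2j+1}
\]
define simple names. The thread $q$ satisfies $(i)$ for $\nu_e$ at every stage $n=2j$ with $j\in L_e$. Indeed, the union of the finite sets in one chosen run belongs to $\Se_n$, and each of its finite subsets is contained in $s^w$ for some option $w$. These stages are cofinal, so $q$ satisfies $(i)$ for $\nu_e$. The same argument applies to $\nu_e'$. By (B), $(*)$, and the fact that the chosen runs start arbitrarily late, $q$ satisfies $(ii)$ at stage $n$ with $t_n$.

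We claim the following. Suppose that a thread $q'\leq q$ satisfies $(i)$ for every $\nu_e'$, and that $q'_n$ decides $s^0,\dots,s^{n-1}$ and forces $p_n=(r,\mathcal M)$. Then $q'\leq r$, and $q'$ satisfies $(i)$ for every element of $\mathcal M$.

The inequality follows from $(*)$ with $a=r_k$. Every element of $\mathcal M$ belongs to $N$, so it is some $\rho_e$. At each stage $2j+1\geq n$ with $j\in L_e$ the name $\dot X$ is then $\rho_e$. By (A) and $(*)$, for every $b\notin s^0\cup\dots\cup s^{n-1}$ and all sufficiently large $k$ we have
\[
q'_k\wedge\|b\in\nu_e'\|\leq\|b\in\rho_e\|.
\]
Thus a witness to $(i)$ for $\nu_e'$ becomes a witness for $\rho_e$ after finitely many points are removed. This proves the claim.

Let $\N^*$ consist of all $\nu_e$, all $\nu'_e$, and the promises of $p$. By the claim with $n=0$, the pair $p^*=(q,\N^*)$ is a condition below $p$. Any extension of $p^*$ has a further extension $(q',\N')$ such that $q'_n$ decides $s^0,\dots,s^{n-1}$ and $p_n$, say as $(r,\mathcal M)$. By the claim, $(q',\N'\cup\mathcal M)$ is a common extension of $(q',\N')$ and $(r,\mathcal M)$. Hence $p^*$ forces $p_n\in G_\delta$ for every $n$.

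Now (1) follows from $p_{n+1}\in D_n\cap N$. By (A) and Observation~\ref{promise}, the sequence $(s^{2j})_{j\in\w}$ defeats $\dot\sigma$ in $\T$, which gives (2). By (B), $\eta\cap n\subset t_n$ and $t_n\cap[b,h(b)]\subset t$ for all $n$ and all $b\in B$, which gives (3). Finally, (4) follows from (C) by induction, since $B\setminus C_0=\emptyset$.
\end{proof}

\begin{proposition}\label{induction}
The construction can be carried out for all $\beta\leq\w_2$, and it satisfies {\rm(a)--(d)}.
\end{proposition}
\begin{proof}
We begin with two general remarks. The inequality $\leq$ in (a) always holds. So to prove (a) it is enough to show that every nonzero $q\in\B_\alpha$ below $\pi_\alpha(a)\wedge\gamma_\alpha$ is compatible with $a\wedge\gamma_\beta$. If $D\in N$ is dense below $a$, then $q$ is compatible with $\pi_\alpha(p)$ for some $p\in D\cap N$ below $a$, since $q\leq\gamma_\alpha$. We may then replace $a$ by $p$ and $q$ by $q\wedge\pi_\alpha(p)$.

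Next, suppose that $\B_\beta$ is proper and has a dense subset $D$ of size at most $\aleph_1$. By CH, the $\sigma$-subalgebra $\mathbb A_\beta$ generated by $D$ has size at most $\aleph_1$. If $D\in N$ and $a\in N\cap\B_\beta$, then
\[
a\wedge\gamma_\beta=\bigvee\{d\in D\cap N:d\leq a\}\ \wedge\bigwedge_{E\in N,\ E\subset D\text{ dense}}\bigvee(E\cap N)\ \in\ \mathbb A_\beta.\tag{$**$}
\]
Hence every real in $M_\beta$ has a name given by a countable sequence from $\mathbb A_\beta$, and $M_\beta$ satisfies CH. So in (d) only the dense subset has to be found. We now argue by induction.
\smallskip

1. \emph{Successor steps.} The forcing $\C$ is $\sigma$-closed and has size $\aleph_1$ in $M_\beta$. This gives (b)--(d) for $\beta+1$, and (a) for the pair $\beta<\beta+1$. For $\alpha<\beta$, item (a) follows by composing projections.
\smallskip

2. \emph{Limits $\delta$ of countable cofinality.} In the notation of Proposition~\ref{fusion}, any $B\in M$ with $B\subset^*A$ for all $A\in\U\cap N$ satisfies the thinness hypothesis. Indeed, by (b), (c), Proposition~\ref{thin}, and elementarity, each schedule in $N[G_n]$ has a thin set in $\U\cap N[G_n]=\U\cap N$. Since $\U$ is a $P$-point, we can find such a $B$ in $\U$ inside any given $C\in\U$. In the applications below, a parameter which is not mentioned is trivial: $\dot Z$ is the name for $\w$, the strategy $\dot\sigma$ is constantly $\w$, and $h$ is the identity.

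For (a), take $\alpha_0=\alpha$. By the first remark and Proposition~\ref{large}, we may assume that $a$ is a condition ready at $\alpha_0$. Now Proposition~\ref{fusion}(1) applies with $q_0=q$.

For (b), let $\dot Z$ and a condition be given. By Proposition~\ref{large}, after possibly replacing $\dot Z$ by its complement, we can pass to a stronger condition $p$ below which $\dot Z$ is large and which is ready at $\alpha_0$. Choose $N$ and put $q_0=\pi_0(p)\wedge\gamma_0$, which is nonzero by properness. Proposition~\ref{fusion}(4) gives $p^*\leq p$ and $B\in\U$ with $p^*\Vdash B\subset\dot Z$. So $\U$ generates an ultrafilter. It is a $P$-point, since by properness each countable subset of $\U$ in $M_\delta$ is covered by a countable subset of $\U$ from $M$. In the same way, Proposition~\ref{fusion}(2) shows that $\T$ is ample.

For (d), fix a cofinal sequence $(\alpha_n)$ and the algebras $\mathbb A_n$. Given $p=(q,\N)$, choose $N$ containing $p$, this sequence, and the dense sets which generate the $\mathbb A_n$. By (a), the elements $q'_n=q_n\wedge\gamma_n$ form a thread $q'$. Moreover, over any $G_n\ni q'_n$ the same elements of $N\cap\B_{<\delta}$ are possible for $q'$ as for $q$. For $\nu\in\N$ define $\nu'$ by $\|b\in\nu'\|=\|b\in\nu\|\wedge\gamma_k$, where $k$ is least with $\|b\in\nu\|\in\B_k$. A thread below $q'$ satisfies $(i)$ for $\nu$ if and only if it does so for $\nu'$. Hence $p'=(q',\N_0\cup\{\nu':\nu\in\N\})$ is a condition, and every extension of $p'$ is compatible with $p$. Thus $p'\leq p$ in $\B_\delta$. By $(**)$ and CH there are at most $\aleph_1$ conditions of this form.

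If $\delta$ is not special, (c) is already proved. Let $\delta=\alpha+\w$ be special. The set $\eta$ belongs to $\T$, so it is infinite. Given $f\in\w^\w\cap M_\alpha$, by $(ii)$ every condition in $P/G_\alpha$ has extensions in $P/G_\alpha$ forcing $\eta\cap[n,f(n)]=\emptyset$ for arbitrarily large $n$. So no such $f$ eventually dominates the function $n\mapsto\min(\eta\setminus n)$. Thus Proposition~\ref{prune} applies, and it gives (c).
\smallskip

3. \emph{Limits $\delta$ of uncountable cofinality.} For (a) we may assume $a\in\B_{<\delta}$. Put $\delta'=\sup(N\cap\delta)$. This ordinal is smaller than $\delta$ and has countable cofinality. It is not special, since $N\cap\delta$ is closed under $\xi\mapsto\xi+\w$. Choose $\alpha=\alpha_0<\alpha_1<\cdots$ in $N$ cofinal in $\delta'$, and list the dense subsets of $\B_{<\delta}$ in $N$ as $(D_n)$.

Start with $q_0=q$ and $p_0=a$. Given $G_n\ni q_n$, use $N$-genericity to choose $p_{n+1}\leq p_n$ in $D_n\cap N$ with $\pi_n(p_{n+1})\in G_n$. By (a), the element $\pi_{n+1}(p_{n+1})\wedge\gamma_{n+1}$ is nonzero in $\B_{n+1}/G_n$. Let $q_{n+1}\leq q_n$ represent it. The $q_n$ form a thread, which together with the empty set of promises is a condition in $P_{\delta'}$. Each element of $N\cap\B_{<\delta}$ belongs to some $\B_k$, so this condition forces all $p_n$ into $G_\delta$. It is therefore below $q\wedge a\wedge\gamma_\delta$, and (a) follows.

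Since $N\cap\B_{<\delta}\subset\B_{\delta'}$, the element $\gamma_\delta$ forces every real with a name in $N$ to lie in $M_{\delta'}$. So each real of $M_\delta$ appears at an earlier stage. This gives (b) and (c), because strategies and countable families of subsets of $\w$ are coded by reals. For (d), take the union of the earlier dense sets.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{main}.}
We show that $M_{\w_2}$ is the required model. First, $\B_{\w_2}$ satisfies the $\aleph_2$-chain condition. Indeed, let $a_\xi\in\B_{<\w_2}$, $\xi<\w_2$, be nonzero. For each $\xi$ of cofinality $\w_1$, there is a nonzero element of $\B_{<\xi}$ below $\pi_\xi(a_\xi)$. By Fodor's lemma and (d), one element $d$ serves for stationarily many $\xi$. Choose two of them, $\xi<\zeta$, with $a_\xi\in\B_\zeta$. Then $0\neq d\wedge a_\xi\leq\pi_\zeta(a_\zeta)$, so $a_\xi$ and $a_\zeta$ are compatible. In particular, $\B_{\w_2}=\B_{<\w_2}$.
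\smallskip

1. By (b), $\U$ generates a $P$-point in $M_{\w_2}$, and $|\U|=\aleph_1$. Let $\W\in M_{\w_2}$ be an ultrafilter with a name $\dot\W$. For each $\beta<\w_2$, fix $\aleph_1$ many $\B_\beta$-names which account for all subsets of $\w$ in $M_\beta$. The Boolean values of their membership in $\dot\W$ lie in some $\B_{f(\beta)}$, $f(\beta)<\w_2$. Let $\alpha<\w_2$ be of cofinality $\w_1$ and closed under $f$. Then $\W_\alpha=\W\cap M_\alpha$ belongs to $M_\alpha$. Fix a $\B_\alpha$-name $\dot\W_\alpha$ for it which is forced to be an ultrafilter. Let $\eta$ be the infinite set added at the special stage $\delta=\alpha+\w$, and define a monotone surjection by $\phi(b)=|\eta\cap b|$.

Let $A\in\U$, and choose a strictly increasing $h\in M$ such that $A\cap[b,h(b)]\neq\emptyset$ for all $b$. We claim that some $B\in\W_\alpha$ satisfies $\eta\cap[b,h(b)]=\emptyset$ for all but finitely many $b\in B$.

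Put $\alpha_n=\alpha+n$, and take $\dot Z$ and $\dot\sigma$ trivial. Any condition in $P_\delta$ has an extension $p$ which is ready at $\alpha$. Choose $N$ as in Proposition~\ref{fusion} and put $q_0=\pi_\alpha(p)\wedge\gamma_\alpha$. By Proposition~\ref{thin}, there is a name $B$ for an element of $\dot\W_\alpha$ which is thin for all schedules in $\Se_\alpha$ that belong to $N[G_\alpha]$. The steps from $\alpha$ to $\alpha+n$ add no reals. Hence, below $\gamma_{\alpha+n}$, the model $N[G_{\alpha+n}]$ has the same schedules as $N[G_\alpha]$. So Proposition~\ref{fusion}(3) applies, and the claim follows by density.

For all but finitely many $b\in B$ the map $\phi$ is constant on $[b,h(b)]$, and this interval meets $A$. Thus $\phi(B)\subset^*\phi(A)$, and so $\phi(A)\in\phi(\W)$. As $A\in\U$ was arbitrary, $\phi(\W)$ coincides with the image under $\phi$ of the ultrafilter generated by $\U$.
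\smallskip

2. Put $\Se=\Se_{\w_2}$. It is ample by (c). In view of Proposition~\ref{notsch}, it remains to show that $\Se$ has the property $\uop$. Let $(R_n)_{n\in\w}$ be a sequence of families unavoidable for $\Se$. It is coded by a real, so it belongs to $M_\alpha$ for some limit $\alpha<\w_2$. Each $R_n$ is unavoidable for $\Se_\alpha\subset\Se$. By the choice of $\Se_{\alpha+\w}$, in $M_{\alpha+\w}$ there are finite $F_n\subset R_n$ such that $\bigcup_nF_n$ is unavoidable for $\Se_{\alpha+\w}$. By (c), this family is unavoidable for $\Se$. Now apply Proposition~\ref{menger}.
\hfill$\Box$
\medskip

\noindent\textbf{Proof of Corollary~\ref{ind}.}
The inequality $(\mathfrak u<\mathfrak g)$ is consistent and implies NCF \cite{BlH}. It also implies that $\uop$ and $\uom$ coincide for all spaces \cite{Zd1,Zd2}. In the model of Theorem~\ref{main}, NCF holds and a subspace of the Cantor space distinguishes the two properties.
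\hfill$\Box$

\footnotesize

\begin{thebibliography}{99}

\bibitem{AMZ} Aurichi~L., Maesano~F., Zdomskyy~L., {\it A density counterpart of the Scheepers covering property}, arXiv:2510.11033.

\bibitem{Bl} Blass~A., {\it Near coherence of filters, I: Cofinal equivalence of models of arithmetic}, Notre Dame J. Formal Logic \textbf{27} (1986), 579--591.

\bibitem{BlH} Blass~A., {\it Combinatorial cardinal characteristics of the continuum}, in Handbook of Set Theory (M.~Foreman, A.~Kanamori, Eds.), Springer, 2010, pp.~395--489.

\bibitem{BS1} Blass~A., Shelah~S., {\it There may be simple $P_{\aleph_1}$- and $P_{\aleph_2}$-points and the Rudin--Keisler ordering may be downward directed}, Ann. Pure Appl. Logic \textbf{33} (1987), 213--243.

\bibitem{BS2} Blass~A., Shelah~S., {\it Near coherence of filters, III: A simplified consistency proof}, Notre Dame J. Formal Logic \textbf{30} (1989), 530--538.

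\bibitem{CRZ} Chodounsk\'y~D., Repov\v s~D., Zdomskyy~L., {\it Mathias forcing and combinatorial covering properties of filters}, J. Symbolic Logic \textbf{80} (2015), 1398--1410.

\bibitem{La} Laflamme~C., {\it Equivalence of families of functions on the natural numbers}, Trans. Amer. Math. Soc. \textbf{330} (1992), 307--319.

\bibitem{LL} Laflamme~C., Leary~C., {\it Filter games on $\omega$ and the dual ideal}, Fund. Math. \textbf{173} (2002), 159--173.

\bibitem{MS} Mildenberger~H., Shelah~S., {\it The near coherence of filters principle does not imply the filter dichotomy principle}, Trans. Amer. Math. Soc. \textbf{361} (2009), 2305--2317.

\bibitem{Sc} Scheepers~M., {\it Combinatorics of open covers I: Ramsey theory}, Topology Appl. \textbf{69} (1996), 31--62.

\bibitem{Sh} Shelah~S., {\it Proper and Improper Forcing}, 2nd ed., Springer, 1998.

\bibitem{STZ} Szewczak~P., Tsaban~B., Zdomskyy~L., {\it Finite powers and products of Menger sets}, Fund. Math. \textbf{253} (2021), 257--275; arXiv:1903.03170.

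\bibitem{VAS} Viale~M., Audrito~G., Steila~S., {\it A Boolean algebraic approach to semiproper iterations}, preprint, 2014.

\bibitem{Zd1} Zdomskyy~L., {\it A semifilter approach to selection principles}, Comment. Math. Univ. Carolin. \textbf{46} (2005), 525--539.

\bibitem{Zd2} Zdomskyy~L., {\it A semifilter approach to selection principles II: $\tau^\ast$-covers}, Comment. Math. Univ. Carolin. \textbf{47} (2006), 539--547.

\end{thebibliography}
\end{document}
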